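\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{A short proof of the survival threshold theorem\\ for Landau damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of T.~T.~Nguyen's theorem on the dispersion
relation of the Vlasov--Poisson system linearized at a radial equilibrium in $\RR^3$.
Langmuir's waves are undamped and of Klein--Gordon type up to a threshold wave number,
obey Landau's law just past it, and give way to Penrose stability beyond it. In terms of
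the reciprocal phase velocity, the dielectric function is governed by one Cauchy
integral, whose density is a constant multiple of the quantity in Landau's law. Bounded
and unbounded velocity supports then become a single case. The damping law follows from
the implicit function and mean value theorems, and the convexity of the dispersion
relation from a sum of three squares. Four details of the original statement need
correction, and we show that each correction is necessary.
\end{abstract}

\tableofcontents

\section{Introduction}

A collisionless plasma that is disturbed from equilibrium oscillates, and the
oscillations lose energy to the particles that travel at their phase velocity. Near a
homogeneous state $\mu(e)$, $e=\frac12|v|^2$, this is described by the linearized
Vlasov--Poisson system
\begin{equation}\label{linVP}
\partial_t f+v\cdot\nabla_x f+v\cdot E\,\mu'(e)=0,\qquad
E=-\nabla_x\phi,\qquad -\Delta_x\phi=\int_{\RR^3}f\,dv
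\end{equation}
on $\RR^3_x\times\RR^3_v$. In Laplace--Fourier variables $(\lambda,k)$, the electric
field equals the field of free transport divided by the dielectric function
\begin{equation}\label{def-D}
D(\lambda,k)=1-\frac1{|k|^2}\int_{\RR^3}\frac{ik\cdot v}{\lambda+ik\cdot v}\,\mu'(e)\,dv,
\qquad \Re\lambda>0 .
\end{equation}
On $\Re\lambda=0$ and at $k=0$, $D$ is defined by passing to the limit. Its zeros are the
modes of the plasma. They are described by the main theorem of Nguyen
\cite[Theorem 1.1]{Ng}, and the purpose of this paper is to give a simpler proof of that
theorem.

\subsection{Survival threshold}

Let $\Upsilon=\sup\{|v|:\mu(\frac12|v|^2)\ne0\}\in(0,\infty]$ be the largest particle
speed, and let
\[
dm(u)=4\pi u^2\mu(\tfrac12u^2)\,du,\qquad 0<u<\Upsilon,
\]
be the distribution of speeds. The constants of \cite{Ng} are
\begin{equation}\label{constants}
\begin{gathered}
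\tau_0^2=\int dm,\qquad \tau_1^2=\int u^2\,dm,\qquad
\kappa_0^2=\int\frac{dm}{\Upsilon^2-u^2},\\
\kappa_1^2=2\pi\int_{-\Upsilon}^{\Upsilon}\frac{u\mu(\frac12u^2)}{(\Upsilon-u)^2}\,du
=2\Upsilon\int\frac{dm}{(\Upsilon^2-u^2)^2},
\end{gathered}
\end{equation}
with $\kappa_0=\kappa_1=0$ if $\Upsilon=\infty$. The number $\kappa_0$ is the
\emph{survival threshold}: waves with $|k|<\kappa_0$ outrun every particle and are not
damped.

Past the threshold the zeros move into $\Re\lambda<0$, where $D$ has to be continued.
Since $\mu$ need not be analytic, the continuation is only smooth, as in \cite{Ng}. We
shall see in Lemma~\ref{lem-D} that
\begin{equation}\label{D-Omega}
\lambda^2D(\lambda,k)=\lambda^2+\Omega(w),\qquad w=\frac{i|k|}{\lambda},
\end{equation}
for a function $\Omega$ on $\{\Im w\ge0\}$ with $\Omega(-\bar w)=\overline{\Omega(w)}$.
For $\lambda=i\tau$, the variable $w=|k|/\tau$ is the reciprocal of the phase velocity.
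The threshold corresponds to $w=\pm w_0$, where
\[
w_0=1/\Upsilon\in[0,\infty).
\]
A \emph{$C^r$ continuation} of $D$ is the function defined by \eqref{D-Omega} from any
extension of $\Omega$ that keeps this symmetry and is $C^r$, as a function of two real
variables, near $\pm w_0$.

\subsection{Equilibria}\label{sec-mu}

Fix integers $K_0,N_0\ge4$. We assume the following.
\begin{itemize}
\item $\mu(\frac12|v|^2)>0$ for $|v|<\Upsilon$.
\item $\mu(\frac12|v|^2)$ has locally bounded derivatives up to order $K_0$ on $\RR^3$.
\item If $\Upsilon=\infty$, then $|\partial_e^j\mu(e)|\lesssim\langle e\rangle^{-N_0}$
for $j\le K_0$.
\item If $\Upsilon<\infty$, then $\mu(\frac12u^2)\lesssim(\Upsilon-u)^{N_0}$ for
$0\le u\le\Upsilon$.
\end{itemize}
These are implied by the assumptions of \cite[Section 1.4]{Ng}. There, the last
condition is replaced by the requirement that $\partial_e^j\mu/(\Upsilon-|v|)^{N_0}$ have
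a positive limit at the edge for all $j\le K_0$. Taken literally, the cases $j=0$ and
$j=1$ contradict each other. The natural reading is
\begin{equation}\label{edge}
\frac{\partial_e^j\mu(\frac12u^2)}{(\Upsilon-u)^{N_0-j}}\to c_j
\quad\text{as }u\to\Upsilon^-,\qquad j\le K_0,\qquad c_0>0 .
\end{equation}
We need \eqref{edge} only for the last sentence of part (c) below.

\subsection{Main results}

\begin{theorem}\label{theo-main}
Let $\mu$ be as in Section~\ref{sec-mu}.
\begin{itemize}
\item[(a)] For every $k\in\RR^3$, $D(\cdot,k)$ is analytic and has no zero in
$\Re\lambda>0$.

\item[(b)] For $0\le|k|\le\kappa_0$, $D(\cdot,k)$ has exactly two zeros on the imaginary
axis, $\lambda_\pm=\pm i\tau_*(|k|)$, and $\tau_*(0)=\tau_0$. If $\Upsilon<\infty$
(otherwise only $k=0$ is concerned), then $\tau_*\in C^{N_0-1}([0,\kappa_0])$ increases
strictly from $\tau_0$ to $\kappa_0\Upsilon$, and for some constants $c,C>0$
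\begin{equation}\label{KG}
c|k|\le\tau_*'(|k|)\le C|k|,\qquad c\le\tau_*''(|k|)\le C .
\end{equation}
The phase velocity $\nu_*=\tau_*/|k|$ decreases strictly from $\infty$ to $\Upsilon$.

\item[(c)] Fix any $C^r$ continuation of $D$, with $r\ge1$ if $\Upsilon=\infty$ and
$r\ge2$ if $\Upsilon<\infty$; one exists by Lemma~\ref{lem-ext}. There are $\delta_0>0$
and discs centered at $\pm i\tau_*(\kappa_0)$ such that, for
$\kappa_0\le|k|\le\kappa_0+\delta_0$, each disc contains exactly one zero $\lambda_\pm$
of $D(\cdot,k)$. Together with the zeros in (b), these form $C^r$ functions of
$|k|\in[0,\kappa_0+\delta_0]$, and $\lambda_-=\overline{\lambda_+}$. With
$\nu_*=\Im\lambda_+/|k|$, Landau's law holds in the following form.
\begin{itemize}
\item[(i)] If $\Upsilon=\infty$, then
\begin{gather}
\Re\lambda_\pm=-\frac{\pi^2}{\tau_0}\,\nu_*^3\,\mu(\tfrac12\nu_*^2)\,
\big(1+\cO(|k|)\big),\label{law1}\\
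\nu_*=\frac{\tau_0}{|k|}+\frac{\tau_1^2}{2\tau_0^3}|k|+o(|k|).\label{nu1}
\end{gather}
\item[(ii)] If $\Upsilon<\infty$, then
\begin{gather}
\Re\lambda_\pm=-\frac{2\pi^2\kappa_0}{\kappa_1^2}\,\nu_*\,\mu(\tfrac12\nu_*^2)\,
\big(1+\cO(|k|-\kappa_0)\big),\label{law2}\\
\nu_*=\Upsilon-\frac{2\kappa_0}{\kappa_1^2}(|k|-\kappa_0)
+\cO\big((|k|-\kappa_0)^2\big).\label{nu2}
\end{gather}
Under \eqref{edge}, $\nu_*$ may be replaced in \eqref{law2} by the first two terms of
\eqref{nu2}.
\end{itemize}

\item[(d)] For every $\delta>0$,
\[
\inf_{|k|\ge\kappa_0+\delta}\ \inf_{\Re\lambda\ge0}|D(\lambda,k)|>0 .
\]
\end{itemize}
\end{theorem}

\begin{remark}\label{rem-corr}\upshape
This is \cite[Theorem 1.1]{Ng}, except at four places where the statement in the arXiv
version is not correct as printed. Appendix~\ref{sec-sharp} shows that each change is
forced.
\begin{enumerate}
\item The endpoint $\tau_*(\kappa_0)=\kappa_0\Upsilon$, which the proof in \cite{Ng} also
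finds, is written there as $\sqrt{\tau_0^2+\kappa_1^2}$. That expression becomes correct
if $\kappa_1^2$ is replaced by $\int u^2(\Upsilon^2-u^2)^{-1}dm$.
\item The factor $\kappa_0$ in \eqref{law2} is missing there.
\item In \eqref{law1} one cannot replace $\nu_*$ by $\tau_0/|k|$. The version of the law
in \cite[Section 2.5]{Ng} keeps the correction to $\nu_*$ and agrees with ours.
\item Past the threshold, \cite{Ng} starts from a $C^{N_0-2}$ extension and asserts that
$\lambda_\pm\in C^{N_0-2}$. For a continuation of that class, part (c) gives exactly
this. By Lemma~\ref{lem-ext}, such a continuation exists if $K_0\ge N_0-1$ and, when
$\Upsilon=\infty$, the decay is imposed on velocity derivatives:
\begin{equation}\label{v-decay}
|\partial_u^j[\mu(\tfrac12u^2)]|\lesssim\langle u\rangle^{-2N_0},\qquad j\le K_0 .
\end{equation}
Without such conditions the $C^{N_0-2}$ regularity can fail, whatever the continuation.
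\end{enumerate}
\end{remark}

Restricting (a), (b) and (d) to a lattice of wave numbers gives the version for the
torus, \cite[Theorem 1.3]{Ng}. The time-decay estimates of
\cite[Theorems 1.2 and 1.4]{Ng} are separate results and are not reproved here.

\subsection{Related works}

The damping rate goes back to Landau \cite{Landau}, and the stability criterion to Penrose
\cite{Penrose}; see also \cite{KT,MV}. Glassey and Schaeffer \cite{GS} showed that, on
the whole space, damping is sensitive to the tail of the equilibrium. For analytic
equilibria the low-frequency zeros were studied by Bedrossian, Masmoudi and Mouhot
\cite{BMM}, by Han-Kwan, Nguyen and Rousset \cite{HKNR1}, and by Ionescu, Pausader, Wang
and Widmayer \cite{IPWW}, who obtain two-sided bounds of Landau's form. The threshold
theorem of \cite{Ng} has counterparts for the Hartree equation \cite{NY} and the
Vlasov--Maxwell system \cite{HKNR2}. Recently Li, Q.-H.~Nguyen and Xue \cite{LNX} analyzed
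the threshold for compactly supported profiles that are smooth inside their support,
including shells and low orders of vanishing, and derived pointwise decay of the field.

The closest work is \cite[Section 2]{Ng}. There, Landau's law is proved twice, once for
$\Upsilon=\infty$ and once for $\Upsilon<\infty$. Each proof uses a high-order expansion
of $D$, an a priori bound on the damping rate, and an asymptotic analysis of a Poisson
integral. The convexity of $\tau_*$ comes from a long computation with $\tau_*^2$ and
H\"older's inequality. None of these steps is needed here. In the variable $w$, both
cases concern a finite point $w_0$ at which the density of a Cauchy integral vanishes,
and the law is the single identity \eqref{MVT}. Convexity is the single identity
\eqref{SOS}.

Several ingredients are borrowed. The function $\Omega$ appears in
\cite[Section 2.4]{Ng}, for real $w$ below the threshold, and the use of a non-analytic
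continuation is also taken from \cite{Ng}. Studying the range of one function to decide
stability is Penrose's method. Identity \eqref{MVT} is an exact form of the textbook
weak-damping approximation \cite{KT}. Lemma~\ref{lem-Cauchy} is the classical result of
Plemelj and Privalov, and the reflection in Lemma~\ref{lem-ext} is that of Lichtenstein
and Hestenes \cite{Hestenes}. We include their short proofs.

\subsection{Notation}

We write $\kappa=|k|$ and $\CC_+=\{\Im w>0\}$. For $\varphi\in L^1(\RR)$ and
$w\in\CC_+$, we set
\[
\cC\varphi(w)=\int_\RR\frac{\varphi(s)}{s-w}\,ds .
\]
Implicit constants depend only on $\mu$ and on the chosen continuation.

\section{Laplace--Fourier approach}

\subsection{The dielectric function}

\begin{lemma}\label{lem-Cauchy}
Let $\varphi\in L^1(\RR)$ be real, and of class $C^{r,\alpha}$ on an open interval $I$,
where $r\ge0$ and $0<\alpha\le1$. Then $\cC\varphi$ and its first $r$ derivatives extend
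continuously to $\CC_+\cup I$, and $\Im\cC\varphi=\pi\varphi$ on $I$. If $x\in I$ and
$\varphi(x)=0$, then $\cC\varphi(x)=\int\varphi(s)(s-x)^{-1}ds$.
\end{lemma}

\begin{proof}
The part of $\varphi$ supported away from a point of $I$ contributes a function that is
analytic near that point and real on $\RR$. So we may assume
$\varphi\in C_c^{r,\alpha}(\RR)$. Since $(\cC\varphi)'=\cC(\varphi')$, we may assume
$r=0$. For bounded $x$ and large $R$,
\[
\cC\varphi(x+iy)=\int_{-R}^R\frac{\varphi(x+t)-\varphi(x)}{t-iy}\,dt
+2i\varphi(x)\arctan\frac Ry .
\]
The integrand is $\cO(|t|^{\alpha-1})$, and dominated convergence gives all the claims.
\end{proof}

Define the odd function
\begin{equation}\label{def-psi}
\psi(s)=2\pi\,[u^3\mu(\tfrac12u^2)]_{u=1/s},\qquad \psi(0)=0 .
\end{equation}
It is $\cO(|s|^{-3})$ at infinity, and $\psi=\cO(|s|^5)$, $\psi'=\cO(s^2)$ near $0$. Thus
$\psi$ is integrable and locally Lipschitz. Its zero set is exactly $[-w_0,w_0]$.

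\begin{lemma}\label{lem-D}
Formula \eqref{D-Omega} holds for $\Re\lambda\ge0$, $\lambda\ne0$, with
$\Omega=\cC\psi$. This function is continuous on $\{\Im w\ge0\}$, and
\begin{align}
\Omega(w)&=\int\frac{dm(u)}{1-w^2u^2}&&\text{for }w\in\CC_+\cup[-w_0,w_0],\label{Omega}\\
\Im\Omega(w)&=\pi\psi(w)&&\text{for }w\in\RR.\label{ImOmega}
\end{align}
\end{lemma}

\begin{proof}
Let $\Re\lambda>0$ and $k\neq0$, so that $w=i\kappa/\lambda\in\CC_+$. In \eqref{def-D},
write $v\mu'(e)=\nabla_v\mu$ and integrate by parts. Then average over the direction of
$v$, using $\frac12\int_{-1}^1(\lambda+iat)^{-2}dt=(\lambda^2+a^2)^{-1}$. This gives
\[
D(\lambda,k)=1+\int_{\RR^3}\frac{\mu\,dv}{(\lambda+ik\cdot v)^2}
=1+\int\frac{dm(u)}{\lambda^2+\kappa^2u^2}
=1+\frac1{\lambda^2}\int\frac{dm(u)}{1-w^2u^2}.
\]
Substituting $u=1/s$, the last integral becomes
$\int_0^\infty2s\psi(s)(s^2-w^2)^{-1}ds$, which equals $\cC\psi(w)$ because $\psi$ is
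odd. The rest follows from Lemma~\ref{lem-Cauchy}.
\end{proof}

In particular $D(\lambda,0)=1+\tau_0^2/\lambda^2$, which proves (a) and (b) at $k=0$. For
$k\ne0$, formula \eqref{D-Omega} reads
\begin{equation}\label{D-H}
D(\lambda,k)=1-\frac{H(w)}{\kappa^2},\qquad H(w):=w^2\Omega(w).
\end{equation}

\subsection{Spectral stability}

\begin{proposition}\label{prop-range}
The function $H$ extends continuously to the compact set
$X=\{\Im w\ge0\}\cup\{\infty\}$. On $[-w_0,w_0]$ it takes values in $[0,\kappa_0^2]$. At
every other point of $X$ it takes values outside $[0,\infty)$.
\end{proposition}

\begin{proof}
For $w\in\CC_+$, \eqref{Omega} gives
\[
H(w)=\int\frac{dm(u)}{w^{-2}-u^2}=-\cC g(-1/w),\qquad g(u)=2\pi u\mu(\tfrac12u^2).
\]
By Lemma~\ref{lem-Cauchy}, $H$ is continuous at $\infty$, and
$H(\infty)=-\int u^{-2}dm<0$. If $w\in\CC_+$, then either $w^{-2}\notin\RR$ and
$\Im H(w)\ne0$, or $w^{-2}<0$ and $H(w)<0$. If $w$ is real and $|w|>w_0$, then
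$\Im H(w)=\pi w^2\psi(w)\neq0$. Finally, on $[-w_0,w_0]$, \eqref{Omega} shows that $H$
increases with $|w|$ from $0$ to $\kappa_0^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo-main}(a) and (d)]
If $\Re\lambda>0$ and $k\ne0$, then $w\in\CC_+$, where $H$ is analytic and differs from
$\kappa^2$. This is (a). For $\Re\lambda\ge0$, \eqref{D-H} gives
\[
|D(\lambda,k)|\ge\kappa^{-2}\operatorname{dist}\big(\kappa^2,H(X)\big).
\]
Since $H(X)$ is compact, the right side is continuous and positive for $\kappa>\kappa_0$,
and it tends to $1$ as $\kappa\to\infty$. This is (d).
\end{proof}

\subsection{Langmuir's oscillatory waves}

\begin{proof}[Proof of Theorem~\ref{theo-main}(b)]
We may assume $\Upsilon<\infty$. On $[-w_0,w_0]$, the function $\Omega$ is even, and it
increases strictly with $|w|$ from $\tau_0^2$ to $\kappa_0^2\Upsilon^2$. It is analytic
in the interior. It is $C^{N_0-1}$ up to the endpoints, because the $n$-th derivative of
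the integrand in \eqref{Omega} is $\cO((\Upsilon-u)^{-n-1})$.

The odd map $w\mapsto w\sqrt{\Omega(w)}$ has derivative at least $\tau_0$. Hence it is a
$C^{N_0-1}$ diffeomorphism of $[-w_0,w_0]$ onto $[-\kappa_0,\kappa_0]$. Let $w(\kappa)$
be its inverse. By Proposition~\ref{prop-range}, for $0<\kappa\le\kappa_0$ the only
solutions of $H=\kappa^2$ in $X$ are $\pm w(\kappa)$. So the zeros of $D$ are
$\pm i\tau_*(\kappa)$, where
\[
\tau_*(\kappa)=\sqrt{\Omega(w(\kappa))},\qquad \nu_*(\kappa)=1/w(\kappa).
\]
These formulas give the regularity, the monotonicity and the endpoint values. They also
show that $\tau_*$ is even, and analytic for $|\kappa|<\kappa_0$.

It remains to prove \eqref{KG}. Put $p=\tau_*-\kappa u$ and $q=\tau_*+\kappa u$. The
dispersion relation is
\[
\int\frac{dm}{pq}=1,\qquad 0\le\kappa\le\kappa_0 .
\]
Since $p\ge\tau_0(1-u/\Upsilon)$ and $q\ge\tau_0$, we may differentiate twice in $\kappa$
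under the integral. Apply $F''=F\,[(\log F)''+((\log F)')^2]$ to $F=1/(pq)$, and use
$p''=q''=\tau_*''$ and $p+q=2\tau_*$. We obtain
\begin{equation}\label{SOS}
2\tau_*\tau_*''\int\frac{dm}{(pq)^2}
=\int\Big[\Big(\frac{p'}p\Big)^2+\Big(\frac{q'}q\Big)^2
+\Big(\frac{p'}p+\frac{q'}q\Big)^2\Big]\frac{dm}{pq}.
\end{equation}
The right side is positive, because $q'-p'=2u>0$. Thus the continuous function
$\tau_*''$ is positive on $[0,\kappa_0]$, and so lies between two positive constants.
Integrating from $\tau_*'(0)=0$ gives the bounds on $\tau_*'$.
\end{proof}

For later use, \eqref{Omega} and \eqref{constants} give, when $\Upsilon<\infty$,
\begin{equation}\label{Hprime}
H'(w_0)=2\Upsilon^3\int\frac{dm}{(\Upsilon^2-u^2)^2}=\Upsilon^2\kappa_1^2 .
\end{equation}

\subsection{Landau damping}

We first check that continuations exist.

\begin{lemma}\label{lem-ext}
The function $D$ has a $C^r$ continuation provided that $r\le K_0-1$ and, when
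$\Upsilon=\infty$, that $3r<2N_0-3$. Under \eqref{v-decay}, the last condition may be
relaxed to $r\le N_0-2$. In particular, one may always take $r=3$ if $\Upsilon<\infty$,
and $r=1$ if $\Upsilon=\infty$.
\end{lemma}

\begin{proof}
We claim that $\psi\in C^{r,1/3}$ near $\pm w_0$. This is clear if $\Upsilon<\infty$. If
$\Upsilon=\infty$, the chain rule gives $\psi^{(j)}(s)=\cO(|s|^{2N_0-3-3j})$ for
$0<|s|\le1$ and $j\le K_0$. Under \eqref{v-decay} the exponent improves to $2N_0-3-2j$.
In either case $\psi^{(j)}=\cO(|s|)$ for $j\le r$, and $\psi^{(r+1)}=\cO(s^{-2})$. So
$\psi\in C^r$, and for $0<s<s+h\le1$,
\[
|\psi^{(r)}(s+h)-\psi^{(r)}(s)|\lesssim\min\{s+h,\ h/s^2\}\le2h^{1/3},
\]
as one sees by comparing $h$ with $s^3$. Since $\psi$ is odd, the claim follows.

By Lemma~\ref{lem-Cauchy}, $\Omega$ is $C^r$ up to the real axis near $\pm w_0$. Solve the
Vandermonde system $\sum_{j=1}^{r+1}a_j(-j)^n=1$, $0\le n\le r$, and for $y<0$ set
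$\Omega(x+iy)=\sum_ja_j\Omega(x-ijy)$. All derivatives up to order $r$ match at $y=0$.
The symmetry is preserved because the $a_j$ are real.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo-main}(c)]
Set $\lambda_0=i\tau_*(\kappa_0)$ and
\[
\Phi(\lambda,\kappa)=\lambda^2+\Omega(i\kappa/\lambda)=\lambda^2D(\lambda,k).
\]
As $i\kappa_0/\lambda_0=w_0$, the function $\Phi$ is $C^r$ near
$(\lambda_0,\kappa_0)\in\CC\times\RR$, and it vanishes at that point. Since
$\Phi(\bar\lambda,\kappa)=\overline{\Phi(\lambda,\kappa)}$, it suffices to treat
$\lambda_+$.

\smallskip\noindent\emph{The zero.}
The Cauchy--Riemann equations for $\Omega$ persist at $w_0$ by continuity. So the
differential of $\Phi$ in $\lambda$ at $(\lambda_0,\kappa_0)$ is multiplication by a
complex number $iA$. From $\Phi(\lambda,0)=\lambda^2+\tau_0^2$ in the first case, and from
\eqref{D-H} and \eqref{Hprime} in the second,
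\[
A=2\tau_0\quad\text{if }\Upsilon=\infty,\qquad
A=\frac{H'(w_0)}{\kappa_0}=\frac{\Upsilon^2\kappa_1^2}{\kappa_0}
\quad\text{if }\Upsilon<\infty .
\]
As $A>0$, the implicit function theorem gives, for $\kappa$ near $\kappa_0$, a unique zero
$\lambda_+(\kappa)$ in a disc centered at $\lambda_0$. It is $C^r$ in $\kappa$, and by
uniqueness it equals $i\tau_*(\kappa)$ for $0\le\kappa\le\kappa_0$.

\smallskip\noindent\emph{The damping rate.}
Let $\partial_1$ denote the derivative in $\Re\lambda$. Near $(\lambda_0,\kappa_0)$ we have
\begin{equation}\label{dPhi}
\partial_1\Phi=iA+\cO\big(|\lambda-\lambda_0|+|\kappa-\kappa_0|\big).
\end{equation}
Indeed, if $\Upsilon<\infty$ then $\Phi\in C^2$, and if $\Upsilon=\infty$ then the chain
rule gives $\partial_1\Phi=2\lambda+\cO(|\kappa|)$.

Let $\kappa>\kappa_0$ and write $\lambda_+=\gamma+i\tau$. By \eqref{ImOmega},
$\Im\Phi(i\tau,\kappa)=\pi\psi(\kappa/\tau)$. Apply the mean value theorem to $\Im\Phi$ on
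the segment from $i\tau$ to $\lambda_+$. For some $\theta\in(0,1)$,
\begin{equation}\label{MVT}
0=\pi\psi(\kappa/\tau)+\gamma\,\Im\partial_1\Phi(\theta\gamma+i\tau,\kappa).
\end{equation}
Now $\lambda_+-\lambda_0=\cO(\kappa-\kappa_0)$ and $\kappa/\tau=1/\nu_*$. Hence
\eqref{dPhi}, \eqref{MVT} and \eqref{def-psi} give
\[
\gamma=-\frac{2\pi^2}{A}\,\nu_*^3\,\mu(\tfrac12\nu_*^2)\,\big(1+\cO(\kappa-\kappa_0)\big).
\]
For $\Upsilon=\infty$ this is \eqref{law1}. For $\Upsilon<\infty$ it is \eqref{law2},
because $\nu_*^2=\Upsilon^2+\cO(\kappa-\kappa_0)$.

\smallskip\noindent\emph{The phase velocity.}
Let $\Upsilon<\infty$. Then $\nu_*$ is $C^2$ near $\kappa_0$, and $H(1/\nu_*)=\kappa^2$
for $\kappa\le\kappa_0$. By \eqref{Hprime}, $\nu_*'(\kappa_0)=-2\kappa_0/\kappa_1^2$,
which proves \eqref{nu2}. Under \eqref{edge} we have
$|\partial_u\log\mu(\frac12u^2)|\lesssim(\Upsilon-u)^{-1}$ near $\Upsilon$. Since
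$\Upsilon-\nu_*$ is comparable to $\kappa-\kappa_0$, dropping the remainder in \eqref{nu2}
changes $\nu_*\mu(\frac12\nu_*^2)$ by a factor $1+\cO(\kappa-\kappa_0)$.

Let $\Upsilon=\infty$. By \eqref{MVT}, $\gamma=\cO(\kappa^5)$. So
$\Phi(i\tau,\kappa)=\cO(\kappa^5)$, that is, $\tau^2=\Omega(\kappa/\tau)+\cO(\kappa^5)$.
The function $\psi/s^2$ is odd, integrable and locally Lipschitz. The identity
$\frac1{s-w}=\frac1s+\frac w{s^2}+\frac{w^2}{s^2(s-w)}$ and Lemma~\ref{lem-Cauchy}
therefore give
\[
\Omega(w)=\tau_0^2+w^2\,\cC[\psi/s^2](w)=\tau_0^2+\tau_1^2w^2+o(w^2)
\]
for real $w\to0$. Thus $\tau^2=\tau_0^2+\tau_1^2\kappa^2/\tau_0^2+o(\kappa^2)$, which is
\eqref{nu1}. The proof of Theorem~\ref{theo-main} is complete.
\end{proof}

\appendix

\section{Necessity of the corrections}\label{sec-sharp}

This appendix justifies Remark~\ref{rem-corr}. It is not used in the proof.

\subsection*{The constants}

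Replace $\mu(e)$ by $b^{-3}\mu(e/b^2)$, with $b>0$. Then $D(\lambda,k)$ becomes
$D(\lambda,bk)$, so $\tau_0$, $\tau_*(\kappa_0)$ and the damping rates at corresponding
wave numbers do not change. On the other hand, $\kappa_0$, $\kappa_1^2$ and
$\nu_*\mu(\frac12\nu_*^2)$ are multiplied by $b^{-1}$, $b^{-3}$ and $b^{-2}$. So neither
$\tau_*(\kappa_0)^2=\tau_0^2+\kappa_1^2$, nor \eqref{law2} without the factor $\kappa_0$,
can hold for all equilibria.

\subsection*{The phase velocity}

For the Maxwellian $\mu(e)=\exp(-e)$ one has $\tau_1^2=3\tau_0^2$. Then \eqref{nu1} gives
$\frac12\nu_*^2=\tau_0^2/(2\kappa^2)+\frac32+o(1)$. Replacing $\nu_*$ by $\tau_0/\kappa$
in \eqref{law1} would therefore lose the factor $\exp(-3/2)$, which is well known in
plasma physics \cite{KT}.

\subsection*{The regularity}

\begin{lemma}\label{lem-osc}
Let $F\in C^n([0,\delta])$ satisfy $F(x)=x^\beta(c+\sin\theta(x)+o(1))$ as $x\to0^+$, where
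$\theta$ is continuous and $\theta(x)=bx^{-a}+\cO(1)$ with $a,b>0$. Then $\beta>n(1+a)$.
\end{lemma}

\begin{proof}
Fix $L$ large, let $x$ be small, and put $J=[x,x+Lx^{1+a}]$. The phase $\theta$ changes by
$abL+\cO(1)$ across $J$. So there are $n+2$ successive points $y\in J$ at which
$x^{-\beta}F(y)-c$ is alternately above $\frac12$ and below $-\frac12$. Let $T$ be the
Taylor polynomial of $F$ at $x$ of degree $n$. If $\beta\le n(1+a)$, then
$F-T=o(x^\beta)$ on $J$. The polynomial $x^{-\beta}T-c$ then changes sign $n+1$ times,
which is impossible.
\end{proof}

The following two examples use only the form of Landau's law. They apply to every
continuation, and also when $\nu_*$ is truncated as in \cite[Theorem 1.1]{Ng}.

First, $\mu(e)=(1+e)^{-N_0}(2+\sin e)$ satisfies the assumptions of \cite{Ng} for every
$K_0$. By \eqref{law1}, for some $C>0$,
\[
\Re\lambda_+=-C\kappa^{2N_0-3}\big(2+\sin(\tfrac12\nu_*^2)+o(1)\big),\qquad
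\tfrac12\nu_*^2=\frac{\tau_0^2}{2\kappa^2}+\cO(1).
\]
By Lemma~\ref{lem-osc}, $\lambda_+\in C^n$ forces $3n<2N_0-3$. Thus this condition in
Lemma~\ref{lem-ext} is sharp, and $n=N_0-2$ is impossible for every $N_0\ge4$.

Second, let $\Upsilon=1$, $K_0=4$, $N_0=25$, and near the edge let
\[
\mu(\tfrac12u^2)=x^{25}\big(1+x^{1/2}\sin x^{-1/9}\big),\qquad x=1-u .
\]
This profile is $C^4$ and satisfies \eqref{edge}. Suppose that $\lambda_+\in C^{23}$. Then
$x=1-\nu_*$ is a $C^{23}$ coordinate near $\kappa_0$, and by \eqref{law2}, for some $C>0$,
\[
-C\,\Re\lambda_+-x^{25}=x^{51/2}\big(\sin x^{-1/9}+o(1)\big).
\]
Lemma~\ref{lem-osc} gives $\frac{51}2>\frac{230}9$, which is false. So the $C^{N_0-2}$
regularity also requires a relation between $K_0$ and $N_0$.

\end{document}
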